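\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Indices of the iterates of differentiable, almost isometric homeomorphisms at Lyapunov stable fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $n\ge3$, every sequence satisfying Dold's congruences is realized as $\{i(f^k,0)\}$ by a homeomorphism $f$ of $\R^n$ with $Per(f)=\{0\}$ which is stable in the past and in the future, $(1+\varepsilon)$-bi-Lipschitz, differentiable everywhere and $C^1$ outside $0$. Thus the theorem of Shub and Sullivan fails completely if the derivative is allowed one point of discontinuity. We also find the least Lipschitz constant of $f-id$ at $0$ compatible with a given non-constant sequence. In the opposite direction, an isolated fixed point of an orientation reversing homeomorphism of $\R^3$ has index $1$ if it has arbitrarily small positively invariant polyhedral neighborhoods.
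\end{abstract}

\centerline{{\bf 1. Introduction.}}

\medskip

Let $0$ be an isolated fixed point of all the iterates of a map $f$ of $\R^n$. The sequence of indices $\{i(f^k,0)\}_{k\ge1}$ satisfies Dold's congruences (\cite{Do}). A basic problem is to decide which further restrictions come from the stability of the point or from the regularity of the map.

For planar homeomorphisms stability forces the index to be $1$ (see \cite{DO}). In dimension $3$ a stable rest point of a vector field may have any index (\cite{BV}). Ruiz del Portal and Salazar constructed in \cite{RS1} homeomorphisms of $\R^3$ with $Per(f)=\{0\}$ and $0$ Lyapunov stable whose indices grow arbitrarily fast along a subsequence. In \cite{RS2} they realized every Dold sequence at a stable fixed point of an orientation preserving homeomorphism of $\R^n$, $n\ge3$. Realization without stability goes back to Babenko and Bogatyi (\cite{BB}). For orientation reversing homeomorphisms it was obtained, also without stability, by Graff and Top\'or (\cite{GT}). When $\{0\}$ is an isolated invariant set in $\R^3$ the possible sequences are periodic and are described in \cite{LRS} and \cite{HLR}.

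Regularity is a much stronger constraint. For $C^1$ maps the sequence is bounded, by Shub and Sullivan (\cite{SS}), and its possible forms are known (\cite{CMY}, \cite{GJN}). The realization theorems above concern homeomorphisms with no further regularity. Our first result shows that this freedom persists under hypotheses very close to $C^1$, and with a stronger form of stability.

\begin{Thm}
Let $n\ge3$, $\varepsilon>0$ and let $\{I_k\}_{k\ge1}$ be a Dold sequence. There is an orientation preserving homeomorphism $f$ of $\R^n$ such that:

a) $Fix(f)=Per(f)=\{0\}$ and $i(f^k,0)=I_k$ for every $k\ge1$.

b) $e^{-\varepsilon}\|x\|\le\|f^k(x)\|\le e^{\varepsilon}\|x\|$ for every $x\in\R^n$ and every $k\in\Z$.

c) $f$ and $f^{-1}$ are $(1+\varepsilon)$-Lipschitz, and they are $C^1$ in $\R^n\setminus\{0\}$.

d) There is a linear isometry $A$ such that $f(x)=Ax+O(\|x\|^m)$ at $0$ for every $m$. In particular, $f$ and $f^{-1}$ are differentiable everywhere.

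If $n\ge4$, or if $n=3$ and $I_k=1$ for all odd $k$, there is also an orientation reversing homeomorphism with these properties.
\end{Thm}

The second result measures how far from the identity such a map has to be. We write $\Lip_0(v)$ for the limit, as $r\to0$, of the Lipschitz constant of $v$ in the ball $\{\|x\|\le r\}$.

\begin{Thm}
Let $q\ge2$. If $0$ is an isolated fixed point of a map $f$ and $\Lip_0(f-id)<2\sin(\pi/q)$, then $i(f^k,0)$ is defined and equal to $i(f,0)$ for all $k\le q$.

Conversely, if $I_1=\dots=I_{q-1}$, the orientation preserving homeomorphism of Theorem 1 can be chosen with $\Lip_0(f-id)\le2\sin(\pi/q)$.
\end{Thm}

Theorem 1 has one exception, the odd iterates of orientation reversing homeomorphisms of $\R^3$. Here there is a topological obstruction.

\begin{Thm}
Let $0$ be an isolated fixed point of a homeomorphism $f$ of $\R^3$. Assume that every neighborhood of $0$ contains a non-empty compact connected tame polyhedron $N$ with $f(N)\subset N$ and $0\notin\partial N$.

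a) If $f$ reverses orientation, then $i(f,0)=1$.

b) If $f$ preserves orientation and the sets $N$ contain $0$, then $i(f,0)\le1$.
\end{Thm}

The hypothesis passes to the iterates. It holds if there is a smooth Lyapunov function, or a basis of compact neighborhoods $U$ with $f(U)\subset int(U)$. It also holds if there are invariant tame circles in every punctured neighborhood of $0$, as happens in our examples and in those of \cite{RS1}. So, among the orientation reversing homeomorphisms of $\R^3$ that satisfy it, the sequences of indices at stable fixed points are exactly the Dold sequences whose odd terms equal $1$. We do not know whether Lyapunov stability alone suffices in Theorem 3 a).

From \cite{RS1} we take the idea of combining nested regions, rotated by rational angles that converge to an irrational one, with the plugs of Wilson (\cite{Wi}, see also \cite{BV}). Fractions with all denominators are used in the same way in \cite{GT}, and maps like those of Example 1 below are used in \cite{LRS}. The regularity comes from replacing cones by thin horns, and from using only slow flows that commute with the rotations. The proof of Theorem 3 extends the bound $\ind\le1$ for Nielsen classes to embeddings of $3$-manifolds with boundary. This bound is due to Jiang for graphs and surfaces (\cite{J2}, see also \cite{JWZ}), and to Jiang and Wang for homeomorphisms of closed aspherical $3$-manifolds (\cite{JW}).

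We refer to \cite{J1} for the fixed point index and Nielsen theory, and to \cite{Ja} and \cite{Bo} for $3$-manifolds.

\medskip
\medskip

\centerline{{\bf 2. Preliminary definitions and two basic examples.}}

\medskip

A {\em Dold sequence} is one of the form $I_k=\sum_{d|k}d\,a_d$ with all $a_d\in\Z$. This is equivalent to Dold's congruences. A {\em tame polyhedron} is the image of a polyhedron under a homeomorphism of $\R^3$, and in Theorem 3 $\partial N$ is its topological boundary in $\R^3$.

Let $\Sigma$ be the unit sphere of $\R^n$. We identify $\R^n\setminus\{0\}$ with $\Sigma\times\R$ by $x=e^t\omega$. We also write $x=(w,y)\in\C\times\R^{n-2}$ and
\[
s=\log(\|y\|/|w|)\in[-\infty,\infty],\qquad R_\theta(w,y)=(e^{2\pi i\theta}w,y).
\]
The symmetry that changes the sign of the last coordinate of $y$ is denoted by $S$.

\medskip

{\bf Example 1. Homogeneous maps.} Let $H(\omega,t)=(h(\omega),t+\psi(\omega))$ and $H(0)=0$. Assume that $h$ has finitely many fixed points and that $\psi$ vanishes at none of them. Then
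\begin{equation}\label{hom}
i(H,0)=1-\sum_{h(\omega)=\omega,\ \psi(\omega)>0}i_\Sigma(h,\omega).
\end{equation}
Indeed, let $r$ be the radial retraction onto the unit ball. The self-map $r\circ H$ of this ball has Lefschetz number $1$. Its fixed points are $0$ and the points in the sum. Near each of the latter it takes values in $\Sigma$, so its index there is that of $h$.

\medskip

{\bf Example 2. A Wilson plug.} Let $D$ be the unit ball of $\C\times\R^{n-3}$, with coordinates $(\zeta,v)$, let $\vartheta=\arg\zeta$ and let $c=(1/2,0)$. Take a smooth $u:D\to[0,1]$, depending only on $|\zeta|$ and $\|v\|$, equal to $1$ near $c$ and to $0$ near $\partial D\cup\{\zeta=0\}$. Take a smooth even function $b:[-2\tau_0,2\tau_0]\to[0,1]$, vanishing near the ends, with $b^{-1}(1)=\{\pm\tau_0\}$. In the box $D\times[-2\tau_0,2\tau_0]$ consider the vector fields
\[
X^\sigma=(1-\sigma ub(\tau))\,\partial_\tau+\sigma\tau ub(\tau)\,\partial_\vartheta,\qquad 0\le\sigma\le1 .
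\]
They have no zeros, they equal $\partial_\tau$ near the boundary, and they preserve $|\zeta|$ and $v$. They are invariant under the reflections of $v$.

An orbit that enters the box at a point where $\sigma u=1$ never leaves. An orbit that enters where $\sigma u<1$ leaves over the same point of $D$, because $d\vartheta/d\tau$ is odd in $\tau$. There are no closed orbits if $\sigma<1$. For $\sigma=1$ the closed orbits fill $\{u=1,\ \tau=\pm\tau_0\}$ and all have the same period.

\medskip
\medskip

\centerline{{\bf 3. The construction. Proof of Theorems 1 and 2.}}

\medskip

\noindent{\bf Proof of Theorem 1.}

\medskip

Write $I_k=\sum_{d|k}d\,a_d$ and fix $q\ge2$ such that $a_d=0$ for $1<d<q$. The value $q=2$ is always allowed.

\medskip

{\bf Step 1. The angles.} By inclusion and exclusion, an interval of length $\ell$ contains $\ell\varphi(d)/d+O(2^{p(d)})$ integers prime to $d$. Here $\varphi$ is Euler's function and $p(d)$ is the number of primes dividing $d$. Since $2^{p(d)}/\varphi(d)\to0$, the reduced fractions with denominator $d$ become dense as $d\to\infty$.

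Hence, if $\gamma>0$ is a small irrational number, $(\gamma,1/q]$ contains a reduced fraction with denominator $d$ for every $d\ge q$. Choose the least one for each $d$. These fractions converge to $\gamma$, so we can list them as $r_2>r_3>\cdots$. Put $r_0=r_1=0$ and let $d_j$ be the denominator of $r_j$. Thus $d_0=d_1=1$, and $d_2,d_3,\dots$ is an enumeration of the integers $d\ge q$.

Choose numbers $2>c_0>c_1>\cdots$ converging to $1$, and put $J_0=(c_0,\infty]$ and $J_j=(c_j,c_{j-1})$ for $j\geq 1$. Choose non-degenerate closed intervals $K_j\subset J_j$, with $K_0=[2,\infty]$, and a function $\rho:[-\infty,\infty]\to[0,1/q]$, of class $C^1$ in $\R$, such that
\[
\rho=\gamma\ \text{ in }[-\infty,1],\qquad \rho=r_j\ \text{ in }K_j,\qquad \rho(c_j)\notin{\mathbb Q}.
\]
To get class $C^1$ at $1$, make the gap between $K_j$ and $K_{j+1}$, $j\ge2$, of length $\ell_j$ proportional to $\sqrt{r_j-\gamma}-\sqrt{r_{j+1}-\gamma}$. Then $\sum\ell_j<\infty$ and $(r_j-r_{j+1})/\ell_j\to0$. In every gap $\rho$ is taken non-constant, which allows the choice of $c_j$.

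Let $\Sigma_j=\{\omega\in\Sigma:s\in J_j\}$ and $P_j=\{\omega\in\Sigma:s\in K_j\}$. Let $G_j$ be the finite group generated by $R_{1/d_j}$ and, if $n\ge4$, by $S$.

\medskip

{\bf Step 2. A vector field in each region.} Let $e_j$, $j\ge1$, be integers to be chosen later, and $m_j=|e_j|+1$. Put $Q(y)=\sum_l l\,y_l^2/\|y\|^2$. For $j\ge1$ fix $s_j\in int(K_j)$ and define in $\Sigma_j$
\[
g_j=(s-s_j)^2+\eta_j\chi_j(s)\big(Q(y)+\cos(m_jd_j\arg w)\big).
\]
Here $\chi_j$ is a cut-off function supported in $int(K_j)$ and equal to $1$ near $s_j$. The number $\eta_j>0$ is so small that $\partial g_j/\partial s$ vanishes only at $s=s_j$. Similarly, in $\Sigma_0$ put $g_0=|w|^2+\eta_0\chi_0(s)Q(y)$, with $\chi_0=0$ for $s\le3$, $\chi_0=1$ for $s\ge4$ and $\eta_0>0$ small. Each $g_j$ is $G_j$-invariant and has finitely many critical points, all in $int(P_j)$.

For $j\ge1$, the critical points with $y/\|y\|=(1,0,\dots,0)$ are non-degenerate. They form $m_j$ orbits of $G_j$ of Morse index $0$ and $m_j$ orbits of Morse index $1$, each with $d_j$ points. We {\em mark} $|e_j|$ of these orbits, of Morse index $0$ if $e_j>0$ and of Morse index $1$ if $e_j<0$. Nothing is marked in $\Sigma_0$. When $n\ge4$ the marked points are fixed by $S$, and the Hessian is positive in the direction that $S$ reverses.

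Take a smooth $G_j$-invariant function $\xi_j:\Sigma\to[-1,1]$, supported in $int(P_j)$, equal to $1$ at the marked points and to $-1$ at the other critical points of $g_j$. Take a smooth function $\kappa_j(s)$ which is positive in $J_j$, zero outside $J_j$ and equal to $1$ in $K_j$. The vector field
\[
Z_j^0=-\kappa_j\nabla g_j+\xi_j\,\partial_t
\]
is smooth in $\Sigma\times\R$ and vanishes outside $\Sigma_j\times\R$. In $\Sigma_j\times\R$ it has neither zeros nor closed orbits, because along each orbit either $g_j$ or $t$ is strictly monotone.

\medskip

{\bf Step 3. Plugs.} For each critical point $c$ of $g_j$ and each $m\in\Z$ take a small flow box of $Z_j^0$ whose middle section $\{\tau=0\}$ is a disc around $(c,m)$ in $\Sigma\times\{m\}$. We take the boxes disjoint, contained in $int(P_j)\times(m-\frac14,m+\frac14)$, and permuted by $G_j$ and by the integer translations of $t$.

Give the boxes, equivariantly, the coordinates of Example 2, with the critical point at $(1/2,0)$. The stabilizer of $c$ in $G_j$ is trivial or, for $n\ge4$, possibly $\{id,S\}$. In the latter case we make $S$ act as a reflection of $v$. Replacing $Z_j^0$ by $X^\sigma$ in every box we get $G_j$-invariant fields $Z_j^\sigma=(1-\sigma)Z_j^0+\sigma Z_j^1$. In $\Sigma_j\times\R$ they have no zeros and satisfy:

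\medskip

(A) $P_j\times\R$ is positively invariant. Outside it, $t$ is constant along the orbits and $s$ moves strictly towards $K_j$.

(B) The only closed orbits are those inside the boxes, for $\sigma=1$.

(C) There is $C_j$ such that the values of $t$ at any two points of an orbit of $Z_j^1$ differ by at most $C_j$.

\medskip

Property (A) is clear. A complete passage through a box can be replaced by the orbit segment of $Z_j^0$ with the same ends, and this gives (B).

To prove (C), let $U$ be a union of small open discs around the critical points in which $u=1$, and let $U'$ be a union of smaller concentric discs. Take an orbit segment of $Z_j^1$. Remove its initial and final parts if they lie in boxes, which changes the increment of $t$ by at most $1$. Replace the complete passages as above. Since these passages have $u<1$, we obtain an orbit segment of $Z_j^0$ that misses $U\times\Z$.

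Consider its projection to $\Sigma$. The function $g_j$ never increases along it, and decreases at a definite rate in $P_j\setminus U'$. So the time spent in $P_j\setminus U'$ is bounded independently of the segment. Crossing $U\setminus U'$ takes a definite time. Therefore the number of maximal time intervals spent in $U$ during which $U'$ is visited is bounded too. In each of these intervals $t$ avoids $\Z$, so it changes by at most $1$. Finally $|\dot t|\le1$, and $\dot t=0$ outside $P_j$. This proves (C).

Now transport the fields $Z_j^\sigma$ by $(\omega,t)\mapsto(\omega,\delta_jt)$, where $0<\delta_j\le1$ and $\delta_jC_j\le\varepsilon$, and keep the same names. From now on (C) holds with $C_j=\varepsilon$.

\medskip

{\bf Step 4. The homeomorphism and its regularity.} Let $L(t)=L_0+t^2$, with $L_0\geq1$ large, and define
\[
T(x)=R_{\theta(x)}(x),\qquad\theta(x)=\rho\big(s/L(t)\big),\qquad T(0)=0 .
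\]
This homeomorphism is $C^1$ outside $0$, since $\theta$ is locally constant near $\{w=0\}$ and $\{y=0\}$. Where $\nabla\theta\ne0$ we have $L\le s\le2L$, $|w|\,\|\nabla s\|\le\sqrt2$ and $|w|\,\|\nabla t\|\le1$. Hence
\begin{equation}\label{DT}
\|DT(x)-R_{\theta(x)}\|=2\pi|w|\,\|\nabla\theta\|\le2\pi\max|\rho'|\,\frac{\sqrt2+4|t|}{L_0+t^2}.
\end{equation}
This is uniformly small for large $L_0$, and it tends to $0$ as $x\to0$. Moreover $\theta(x)=\gamma$ unless $|w|\le e^{-L(t)}\|x\|$, so
\begin{equation}\label{flat}
\|T(x)-R_\gamma(x)\|\le2e^{-t^2}\|x\| .
\end{equation}

Let $\beta$ be smooth, non-decreasing, constant near $\pm\infty$, with $\beta(s)=s$ in $[1,2]$. Define
\[
\Psi(w,y)=\|x\|\,\frac{(w,e^{(L(t)-1)\beta(s)}y)}{\|(w,e^{(L(t)-1)\beta(s)}y)\|},\qquad\Psi(0)=0 .
\]
This is a diffeomorphism of $\R^n\setminus\{0\}$ that preserves $t$, commutes with $S$ and the rotations $R_\theta$, and replaces $s$ by $s+(L(t)-1)\beta(s)$. Therefore $T_0=\Psi^{-1}T\Psi$ is given by $T_0(x)=R_{\rho(s)}(x)$.

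Given a small $\varepsilon'>0$, choose smooth functions $\mu_j(t)\in(0,1]$, constant in each interval $\delta_j[m-\frac14,m+\frac14]$, such that $W_j^\sigma=\Psi_*(\mu_jZ_j^\sigma)$ satisfies, in the Euclidean norm,
\begin{equation}\label{W}
\|W_j^\sigma\|+\|DW_j^\sigma\|\le\varepsilon'2^{-j}e^{-t^2},\qquad0\le\sigma\le1 .
\end{equation}
For this, take a partition of unity of $\R$ by compactly supported functions that are constant in those intervals, and add its members with small positive coefficients.

By (\ref{W}), $W=\sum_jW_j^1$ extends to a bounded $C^1$ field in $\R^n$, with $DW(0)=0$ and $W(x)=O(\|x\|^m)$ for all $m$. Since $\mu_j$ is constant in each box, (B) shows that the periods of the closed orbits of $W$ form a countable set. Choose $\lambda\in(0,1)$ which is not a rational multiple of any of them. Let $\Phi$ be the flow of $\sum_j\mu_jZ_j^1$, and put
\[
F=T_0\circ\Phi_\lambda,\qquad f=\Psi\circ F\circ\Psi^{-1}.
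\]
Then $f$ is the time $\lambda$ map of $W$ followed by $T$. For large $L_0$ and small $\varepsilon'$, properties c) and d), with $A=R_\gamma$, follow from (\ref{DT}), (\ref{flat}) and (\ref{W}). It is enough to check a) and b) for $F$.

\medskip

{\bf Step 5. Periodic points and stability.} Outside the invariant sets $\Sigma_j\times\R$, each point $x\ne0$ is moved along a circle by an irrational rotation. So let $x\in\Sigma_j\times\R$.

If $x$ is periodic, it lies in $P_j\times\R$ by (A). There $F^k=R_{kr_j}\circ\Phi_{k\lambda}$, so $F^k(x)=x$ implies $\Phi_{kd_j\lambda}(x)=x$. This contradicts the choice of $\lambda$. Hence $Per(F)=\{0\}$.

By (A), $t$ is constant along the positive $F$-orbit of $x$ up to the first point $x'$, if there is one, with $\Phi_\lambda(x')\in P_j\times\R$. From there on $F^k(x')=R_{kr_j}\Phi_{k\lambda}(x')$. By (C), $|t(F^k(x))-t(x)|\le\varepsilon$ for all $k\ge0$. Since $x$ is arbitrary, this also holds for $k<0$, and b) follows.

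\medskip

{\bf Step 6. The indices.} Deform $F$ by letting $\sigma$ go from $1$ to $0$, and then by moving each $\mu_j$ linearly to the constant $\mu_j(0)$. The vector fields involved are complete because $|\dot t|\le1$. By (\ref{W}) and the invariance of $Z_j^0$ under translations of $t$, their series converge locally uniformly in the $C^1$ sense. So the deformation is continuous. By (B) and the argument of Step 5, none of these maps has periodic points in $\Sigma\times\R$. Thus the degree of $id-F^k$ on the unit sphere does not change.

The final map $H$ is homogeneous. Let $h$ be the map it induces in $\Sigma$. Its periodic points are the critical points of the functions $g_j$, and those of $g_j$ have period $d_j$. Over these points, $t$ increases at the marked ones and decreases at the others. If $d_j|k$, the derivative of $h^k$ at a marked point of $\Sigma_j$ is $\exp(-k\lambda\mu_j(0)\,{\rm Hess}\,g_j)$. So its fixed point index is $1$ or $-1$ according as the Morse index is $0$ or $1$. By (\ref{hom}),
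\begin{equation}\label{index}
i(f^k,0)=1-\sum_{j\ge1,\ d_j|k}d_je_j .
\end{equation}
With $e_1=1-a_1$ and $e_j=-a_{d_j}$ for $j\ge2$, this equals $I_k$.

\medskip

{\bf Step 7. Reversing the orientation.} Let $n\ge4$. The symmetry $S$ commutes with $f$ and with the deformation of Step 6. So $S\circ f$ satisfies b), c) and d), has no periodic points other than $0$, and has the same indices as $S\circ H$. The marked points are fixed by $S$. Composing with $S$ changes the sign of one eigenvalue of $Dh^k$ at them, and this eigenvalue lies in $(0,1)$. Their indices are therefore unchanged, and (\ref{index}) holds for $S\circ f$.

Let $n=3$ and $I_k=1$ for odd $k$. This means that $a_1=1$ and $a_d=0$ for odd $d>1$. Construct $f$ with $q=2$ and $e_j=-a_{2d_j}$ for all $j\ge1$. It preserves the half-space $\{y\ge0\}$. Put $A=SR_{\gamma/2}$ and
\[
\hat f=A^{-1}\circ f\ \text{ in }\{y\ge0\},\qquad\hat f=A\ \text{ in }\{y\le0\}.
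\]
The two formulas agree near $\{y=0\}\setminus\{0\}$, where $f=R_\gamma=A^2$. The homeomorphism $\hat f$ exchanges the half-spaces, and $\hat f^2$ equals $f$ in the upper one and $A^{-1}fA$ in the lower one. Hence it satisfies b), c), d) and $Per(\hat f)=\{0\}$.

Apply Step 6 in the upper half-space. The odd iterates of the resulting map of $\Sigma$ have no fixed points. For the even iterates, each marked point is counted once in each hemisphere. By (\ref{hom}),
\[
i(\hat f^{2k-1},0)=1,\qquad i(\hat f^{2k},0)=1+\sum_{d|k}2d\,a_{2d}=I_{2k}.\qquad\square
\]

\medskip

\noindent{\bf Proof of Theorem 2.}

\medskip

We use the discrete Wirtinger inequality, as in the bounds for periods of \cite{BFM}. Let $v=f-id$ have Lipschitz constant $c<2\sin(\pi/q)$ in a ball $B$ centered at $0$ in which $0$ is its only zero. Put $f_\lambda=id+\lambda v$ for $0<\lambda\le1$. Let $B_1$ be a smaller closed ball whose first $q$ images under every $f_\lambda$ lie in $B$.

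Suppose that $x\in B_1$ and $f_\lambda^k(x)=x$, with $2\le k\le q$. The $k$-periodic sequence $v_j=v(f_\lambda^j(x))$ has mean zero and satisfies $\|v_{j+1}-v_j\|\le c\|v_j\|$. Its finite Fourier expansion gives
\[
4\sin^2(\pi/k)\sum\|v_j\|^2\le\sum\|v_{j+1}-v_j\|^2\le c^2\sum\|v_j\|^2 .
\]
So $v(x)=0$, that is, $x=0$. Thus $i(f_\lambda^k,0)$ is defined and independent of $\lambda$. As $\lambda\to0$, $(id-f_\lambda^k)/\lambda$ converges uniformly in $B_1$ to $k(id-f)$. Hence $i(f^k,0)=i(f,0)$.

For the converse, the hypothesis says that $a_d=0$ for $1<d<q$, so we may use this $q$ in the proof of Theorem 1. By (\ref{DT}) and (\ref{W}), $Df(x)$ approaches the set $\{R_\theta:0\le\theta\le1/q\}$ as $x\to0$. Since $\|R_\theta-id\|=2\sin(\pi\theta)$, the result follows. $\square$

\medskip
\medskip

\centerline{{\bf 4. Positively invariant polyhedra. Proof of Theorem 3.}}

\medskip

Theorem 3 will be obtained by applying the next result on both sides of a surface. All submanifolds are tame.

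\begin{Prop}
Let $V\subsetneq S^3$ be a compact connected irreducible $3$-manifold and let $\phi$ be a homeomorphism of $S^3$ with $\phi(V)\subset int(V)$. Then every Nielsen fixed point class of $\phi|_V:V\to V$ has index at most $1$.
\end{Prop}

Say that a group $G$ is of {\em finite type} if it is the fundamental group of a finite aspherical complex $X$. Given an endomorphism $\alpha$ of $G$, take a self-map $\tilde\phi$ of the universal cover $\tilde X$ with $\tilde\phi(gz)=\alpha(g)\tilde\phi(z)$. The projection of $Fix(\tilde\phi)$ is a fixed point class, possibly empty, of the induced map of $X$. It can be identified with $Fix(\tilde\phi)/Fix(\alpha)$. We denote its index by $\ind(\alpha)$.

By homotopy invariance and commutativity (\cite{J1}), $\ind(\alpha)$ depends only on $\alpha$, and $\ind(\alpha_1\alpha_2)=\ind(\alpha_2\alpha_1)$ for homomorphisms in opposite directions between groups of finite type. Put $\nu(\alpha)=1$ if $Fix(\alpha)$ is trivial and $\nu(\alpha)=0$ otherwise. We call $\alpha$ {\em good} if $\ind(\alpha)\le\nu(\alpha)$.

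For $G=\Z^m$, $m\ge0$, one has $\ind(\alpha)={\rm sign}\det(id-\alpha)$. So $\alpha$ is good, and $\ind(\alpha)=\nu(\alpha)$ if its eigenvalues are roots of unity.

Now let $G$ be the fundamental group of a finite graph of groups of finite type, and let $\mathcal T$ be its Bass--Serre tree. Let $\tau$ be a self-map of the set of vertices with $\tau(gv)=\alpha(g)\tau(v)$. Such a map exists whenever $\alpha$ sends each vertex stabilizer into a vertex stabilizer. We extend $\tau$ equivariantly to $\mathcal T$ as follows. Each edge runs along the geodesic joining the images of its ends. It crosses each edge of that geodesic linearly, and it stops during a non-degenerate interval at each vertex, including the first and the last. If $\tau(x)=x$, then $\alpha$ restricts to an endomorphism $\alpha_x$ of the stabilizer $G_x$.

\begin{Lem}
Assume that $\alpha_x$ is good for every $x\in Fix(\tau)$, and that $\ind(\alpha_x)=\nu(\alpha_x)$ when $x$ is not a vertex. Then $\alpha$ is good.
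\end{Lem}

\noindent{\bf Proof.} Let $\Gamma=Fix(\alpha)$ and let $X$ be the graph of aspherical spaces. Then $\tilde X$ projects onto $\mathcal T$ with contractible fibers. We can take $\tilde\phi$ covering $\tau$: it is a product over the linear pieces, and over the stops it is a homotopy inside a vertex space.

Put $\epsilon(x)=-1$ if $x\in Fix(\tau)$ is interior to an edge and the slope of $\tau$ at $x$ is greater than $1$. At the other fixed points put $\epsilon(x)=1$. These are vertices, near which $\tau$ is constant, or points with slope less than $-1$. The product formula for the index gives
\begin{equation}\label{sum}
\ind(\alpha)=\sum_{x\in Fix(\tau)/\Gamma}\epsilon(x)\ind(\alpha_x),
\end{equation}
with finitely many non-zero terms.

Subdivide $\mathcal T$ at the fixed points, and orient each edge so that at its interior points $z$ it points towards $\tau(z)$. This orientation is $\Gamma$-invariant. For a vertex or edge $x$, let $\nu(x)$ be $1$ if its stabilizer $\Gamma_x$ is trivial and $0$ otherwise. Let $Z$ be a finite connected subgraph of $\mathcal T/\Gamma$ containing all the points that contribute to (\ref{sum}). For a vertex $x$ of $Z$ put
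\[
c(x)=\nu(x)-\sum_{e\subset Z\text{ leaving }x}\nu(e).
\]

If $x$ is not fixed, exactly one edge of $\mathcal T$ leaves it. This edge has stabilizer $\Gamma_x$, so $c(x)\ge0$. If $\epsilon(x)=1$, no edge leaves $x$, and $c(x)=\nu(x)\ge\ind(\alpha_x)$. If $\epsilon(x)=-1$, two edges of $\mathcal T$ leave $x$, both with stabilizer $\Gamma_x$, and $c(x)\ge-\nu(x)=-\ind(\alpha_x)$. Therefore
\[
\ind(\alpha)\le\sum_{x\text{ vertex of }Z}\nu(x)-\sum_{e\text{ edge of }Z}\nu(e).
\]

Choose a spanning tree of $Z$ with a root $x_0$. Since $\nu(x)\le\nu(e)$ when $x$ is an end of $e$, the right hand side is at most $\nu(x_0)-\sum\nu(e)$, where the sum is over the edges outside the spanning tree. Thus $\ind(\alpha)\le1$.

Suppose that $\Gamma$ is not trivial. If some vertex has $\nu=0$, we include it in $Z$ as the root. Otherwise $\Gamma$ acts freely, so $\mathcal T/\Gamma$ contains a cycle, which we include in $Z$. In both cases $\ind(\alpha)\le0$. $\square$

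\medskip

By a {\em block} we mean a compact connected orientable irreducible $3$-manifold, other than a ball, with non-empty incompressible boundary. Besides the sphere and loop theorems, we use the following classical results.

\medskip

(F1) (Scott, \cite{Sc}.) A finitely generated subgroup of the fundamental group of an aspherical $3$-manifold is the fundamental group of a compact aspherical $3$-manifold. In particular it is of finite type.

(F2) (Kneser and Haken, see \cite{Ja}.) Let a block $Y$ be cut along finitely many disjoint closed two-sided incompressible surfaces. The number of pieces that are not the product of a surface and an interval is bounded in terms of $Y$.

(F3) (Waldhausen, \cite[\S5]{Wa}.) In an orientable irreducible $3$-manifold, a properly embedded compact two-sided incompressible surface which is homotopic, relative to its boundary, into a closed incompressible boundary component is parallel into that component.

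(F4) (Jaco, Shalen, Johannson and Thurston, see \cite{Bo}.) A block contains a minimal family of disjoint essential annuli and tori, unique up to isotopy, that cuts it into pieces of three kinds. The first two are interval bundles and Seifert manifolds, fibered compatibly with the cutting surfaces. A piece of the third kind, after removing the cutting surfaces and its boundary tori, has a complete hyperbolic metric of finite volume with totally geodesic boundary. By Mostow rigidity its homeomorphisms are homotopic to isometries, which have finite order.

\begin{Lem}
Every automorphism $\alpha$ of $\pi_1(Y)$ induced by a homeomorphism of a block $Y$ is good.
\end{Lem}

\noindent{\bf Proof.} We may assume that the homeomorphism preserves the family in (F4). Its lift corresponding to $\alpha$ induces an automorphism of the dual tree. We take as $\tau$ its action on the vertices, and we check the hypotheses of Lemma 1.

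The group of an invariant edge is $\Z$ or $\Z^2$, and the eigenvalues of $\alpha$ in it are roots of unity. This is clear for $\Z$. For a torus, a power of the homeomorphism is homotopic to the identity in an adjacent hyperbolic piece, or fixes the class of the fiber of an adjacent Seifert piece. (If that piece is $T^2\times[0,1]$, by minimality it meets a cutting annulus, whose core is a fiber.) So $\ind(\alpha_x)=\nu(\alpha_x)$ at the fixed points interior to edges.

Let $x$ be a fixed vertex. We may assume that $G_x$ is not abelian.

If $G_x$ is free, $\alpha_x$ is good by Lemma 1 applied to a free action on a tree. If $G_x$ is the group of a closed surface of negative Euler characteristic, we use the theorem of Jiang, Wang and Zhang (\cite{JWZ}). It says that the index of a fixed point class is at most the Euler characteristic of its fixed subgroup, so $\alpha_x$ is good. The remaining interval bundles are Seifert manifolds.

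If the piece is a Seifert manifold, the fiber generates a characteristic infinite cyclic subgroup. (For the twisted interval bundle over the Klein bottle we use the fibration over a disc.) The quotient is a free product of cyclic groups, since the base has boundary. It acts on a tree with finite stabilizers, so $G_x$ acts with infinite cyclic stabilizers. Finite subgroups of the quotient fix vertices, so $\alpha_x$ sends vertex stabilizers into vertex stabilizers. In an invariant stabilizer it acts as $\pm id$, as it does on the fiber. By Lemma 1, $\alpha_x$ is good.

If the piece is hyperbolic, represent $\alpha_x$ by an isometry of the compact manifold obtained by removing small invariant cusp neighborhoods. The fixed point class is empty, or it is a compact connected aspherical submanifold with fundamental group $Fix(\alpha_x)$. As the isometry has finite order, the index is the Euler characteristic of this submanifold. In dimension at most $3$ this is at most $1$, and it is at most $0$ if the fundamental group is not trivial. $\square$

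\begin{Lem}
Let $E$ be an open orientable aspherical $3$-manifold, $\phi$ a homeomorphism of $E$ fixing a base point, and $\alpha=\phi_*$. Let $P\subset\pi_1(E)$ be finitely generated, non-cyclic and freely indecomposable, with $\alpha(P)\subset P$. Then $\alpha|_P$ is induced by a homeomorphism of a block.
\end{Lem}

\noindent{\bf Proof.} Passing to a cover, we may assume that $\pi_1(E)=\bigcup_{m\ge0}\alpha^{-m}(P)$. This manifold and its covers are aspherical, hence irreducible by the Poincar\'e conjecture.

Take a compact connected submanifold containing the image of a finite complex that represents $P$. Compress its boundary in $E$ as long as possible, filling the boundary spheres with balls. When we cut along a disc, $P$ is conjugate into the group of one of the resulting components, by Kurosh's theorem, and we keep that component. We end with a block $Y$ whose boundary is incompressible in $E$ and whose group $\Pi\subset\pi_1(E)$ contains $P$, for a suitable base path. Since $\Pi$ is finitely generated, there is $m_0\ge1$ with
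\[
\alpha^{m_0}(\Pi)\subset P\subset\Pi .
\]

We claim that, whenever $m\ge1$ and $\alpha^m(\Pi)\subset\Pi$, the map $\alpha^m|_\Pi$ is an automorphism induced by a homeomorphism of $Y$. For $m=m_0$ the claim gives $P=\Pi$, and then for $m=1$ it gives the lemma.

Let $E'$ be the cover of $E$ with group $\Pi$, and lift $Y$ to it. The inclusion $Y\subset E'$ is a homotopy equivalence. So the closure of each component of $E'\setminus Y$ deformation retracts onto a single component of $\partial Y$, which is its whole boundary, and it is not compact.

The map $\phi^m|_Y$ lifts to an embedding $\psi:Y\to E'$ that induces $\alpha^m|_\Pi$ up to an inner automorphism of $\Pi$. After removing trivial intersection circles, (F3) lets us push the parts of $\psi(\partial Y)$ outside $Y$ into $int(Y)$ by an ambient isotopy. Since $\psi(Y)$ is compact, we then have $\psi(Y)\subset int(Y)$.

Let $C=cl(Y\setminus\psi(Y))$. The disjoint incompressible surfaces $\psi^j(\partial Y)$ cut arbitrarily many copies of $C$ out of $Y$. By (F2), every component of $C$ is a product. Each component meets $\psi(\partial Y)$, and $\partial Y$ and $\psi(\partial Y)$ have the same number of components. So each component of $C$ joins $\psi(\partial Y)$ to $\partial Y$. Thus $C$ is a collar and $\psi$ is homotopic to a homeomorphism of $Y$. $\square$

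\medskip

\noindent{\bf Proof of Proposition 1.}

\medskip

The manifold $V$ is aspherical by the sphere theorem. Take a base point in the given class. Its index is $\ind(\alpha)$, where $\alpha$ is the endomorphism of $G=\pi_1(V)$ induced by $\phi$.

The increasing union $E=\bigcup_{m\ge0}\phi^{-m}(V)$ is an open aspherical manifold with $\phi(E)=E$. Let $G'$ be the image of $G$ in $\pi_1(E)$. The kernel of $G\to G'$ is $\bigcup_m\ker\alpha^m$. Since $G'$ is finitely presented by (F1), this kernel equals $\ker\alpha^m$ for some $m$. So $G'\cong\alpha^m(G)$. All the groups $\alpha^j(G)$ are of finite type by (F1). Using commutativity $m$ times we get $\ind(\alpha)=\ind(\alpha')$, where $\alpha'$ is the injective endomorphism of $G'$ induced by $\phi$.

Write $G'$ as the free product of a free group and finitely many non-cyclic freely indecomposable groups. Consider the corresponding tree, whose edge stabilizers are trivial. By Kurosh's theorem $\alpha'$ sends vertex stabilizers into vertex stabilizers. Its restriction to a non-trivial invariant stabilizer is good, by Lemmas 3 and 2. By Lemma 1, $\ind(\alpha')\le1$. $\square$

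\medskip

\noindent{\bf Proof of Theorem 3.}

\medskip

Extend $f$ to $S^3$ and write $i=i(f,0)$. Let $B$ be an open round ball centered at $0$ that contains no other fixed point, and let $C=S^3\setminus B$. Take a smaller concentric open ball $B'$ such that the ball $C'=S^3\setminus B'$ contains $C\cup f^{-1}(C)$. Take $N\subset B'$ as in the statement.

Let $M_1\subset B'$ be a thin regular neighborhood of $N$, and let $M$ be a thinner one with $f(M)\subset M_1$. Pushing along the lines of the mapping cylinder, we get a homeomorphism $h$, supported near $\partial N$, with $h(M_1)\subset int(M)$. It is arbitrarily close to the identity if $M_1$ is thin enough. Since $f$ has no fixed points in $\partial N$, the map $h\circ f$ has the same fixed points as $f$ and agrees with $f$ near them. So we may assume that $f(M)\subset int(M)$.

Let $V$ be the closure of the component of $S^3\setminus M$ that contains $C'$, and let $V'=cl(S^3\setminus V)\subset B'$. The set $f^{-1}(V)$ is connected, misses $M$ and contains $\infty$. Hence
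\[
f^{-1}(V)\subset int(V),\qquad f(V')\subset int(V').
\]
Both manifolds are connected and have connected complement, so they are irreducible by Alexander's theorem.

If $0\in V'$, it is the only fixed point of $f|_{V'}$, and Proposition 1 gives $i\le1$. This proves b).

Assume that $f$ reverses orientation. From $id-f^{-1}=-(id-f)\circ f^{-1}$ we get $i(f^{-1},0)=i$. The Lefschetz number of $f^{-1}$ in $S^3$ is $2$, so its fixed points in $C$ have total index $2-i$. They all belong to one Nielsen class of $f^{-1}|_V$, because a path in $C$ and its image lie in the ball $C'\subset V$.

This class does not contain $0$, for otherwise its index would be $2$, against Proposition 1. So its index is $2-i$, and $2-i\le1$. Moreover $\{0\}$ is a Nielsen class of $f|_{V'}$ or of $f^{-1}|_V$, so $i\le1$. Therefore $i=1$. $\square$

\medskip
\medskip

\noindent{\bf Final Remarks.}

\medskip

i) Let $n=3$ and suppose that some $I_k$ is at least $2$. By Theorem 3, no homeomorphism realizing $\{I_k\}$ has a basis of positively invariant polyhedral neighborhoods of $0$. In particular none has a Lyapunov function which is $C^\infty$ outside $0$, since the components containing $0$ of its regular sublevel sets would form such a basis. So the stability in Theorem 1 cannot be strengthened in this direction.

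\medskip

ii) One case of the realization problem at Lyapunov stable fixed points is not settled here: orientation reversing homeomorphisms of $\R^3$ with $i(f^k,0)\ne1$ for some odd $k$. By Theorem 3, in such an example $f^k$ could not map any small compact connected tame polyhedron into itself, unless its boundary contains $0$. This rules out every construction in which $f^k$ preserves a circle of a Wilson plug arbitrarily close to $0$.

\medskip

iii) Our homeomorphisms are only shown to be $C^1$ outside the origin, because $\rho$ has to be constant near each level $r_j$. We do not know whether Theorem 1 holds for $n=3$ with $f$ of class $C^\infty$ in $\R^3\setminus\{0\}$.

\end{document}
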